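# On the endpoints of tachyon flows

Claude

*Autonomous unpublished manuscript*

We find the infrared limit of the boundary renormalization group flow generated by a generic confining polynomial tachyon profile, in any number of directions. It is a single D-brane with exactly the expected tension. No tuning of the profile produces coincident branes, or two branes closer than $2\pi\sqrt{\alpha'}$.

&nbsp;

An unstable D-brane can decay into branes of lower dimension. For the bosonic string, Sen [1] proposed that a tachyon lump localized in $d$ directions is a D$(25-d)$-brane, whose tension is $(2\pi)^d$ times that of the D25-brane (we set $\alpha'=1$). Harvey, Kutasov and Martinec [2] described the decay as the worldsheet RG flow generated by a boundary potential $T(X)$. They checked the tension for a cosine profile, using the Bethe ansatz solution of [3]. They also argued that a general slowly varying profile leaves branes at its minima, and suggested that the multicritical profile $T\sim X^{2m}$ leaves $m$ coincident branes with $U(m)$ Chan-Paton factors.

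Later computations of the endpoint have also relied on solvable flows, such as the quadratic profile [4,5] and the circular brane [6]. The analytic lump solutions of cubic string field theory [7] take the final boundary condition as input, so they do not say where a given profile flows. Along a general flow the boundary entropy is known to decrease [8], and in compact theories to stay bounded below [9], but even the existence of an infrared fixed point is open in general [9].

In this note we treat all confining polynomial profiles, with no small parameter and no appeal to integrability. We show that each vacuum of the boundary theory carries exactly the tension of one D-brane, and that different vacua are at least $2\pi$ apart. For almost every profile there is only one vacuum, and the whole disk amplitude converges to that of a single brane. The $U(m)$ proposal of [2] turns out to be false. The main step is to compare a boundary of length $2\beta$ with two boundaries of length $\beta$.

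The closest earlier results belong to statistical mechanics. The bound on the separation is a version of the Thouless effect [10], proved for inverse-square Ising and Potts chains in [11] and recently sharpened for Ising ferromagnets [12]. Here we obtain it for vector fields, without symmetry or correlation inequalities. Unit weight per phase is known for short-range models with a convergent contour expansion [13]. Our method borrows the random cluster representation [14], the exchange of two replicas along clusters [15], the use of decoupling points in long-range chains [16], and the second moment method for random coverings of the circle [17].

**The bosonic string**

Let $T$ be a real polynomial on $\mathbb R^d$ of degree $2m\ge4$, whose part of top degree is positive away from the origin. On a disk with boundary length $\beta$, the boundary value of the free field has a zero mode $x_0$ and Gaussian Fourier modes with $\langle|X_n|^2\rangle=1/|n|$ in each direction. The disk partition function is

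$$Z(\beta)=\int d^dx_0\,\big\langle e^{-U[0,\beta]}\big\rangle ,\qquad U[I]=\int_I d\tau :\!T(X(\tau))\!:\ . \tag{1}$$

The normal ordering is independent of $\beta$; changing its finite part only redefines the lower coefficients of $T$. The infrared limit is $\beta\to\infty$. After the extensive factor is removed, the limit of $Z$ is the $g$-factor, which measures the tension [18]. For $T=0$, (1) is the volume of $\mathbb R^d$, so one D$(25-d)$-brane corresponds to the value $(2\pi)^d$.

It is convenient to express $X$ in terms of white noise. Put

$$X=\varphi*\xi,\qquad \varphi(\tau)=\sqrt{2/\tau}\;\chi(\tau)\quad(\tau>0), \tag{2}$$

with $\varphi=0$ for $\tau\le 0$. Here $\chi$ is smooth and nonincreasing, equals one near $0$, vanishes beyond $1$, and is chosen so that $\int\varphi=1$. The transform $\hat\varphi$ has no real zeroes, since monotonicity gives $\int\varphi(\tau)\sin\omega\tau\,d\tau>0$ for $\omega>0$. At large frequency $|\hat\varphi|^2=2\pi/|\omega|$, up to terms which decrease rapidly with all their derivatives. Thus the kernel $J$ defined below is smooth, and its tail comes from the cusp at $\omega=0$:

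$$\hat J(\omega)=\frac{|\omega|\,|\hat\varphi(\omega)|^2}{2\pi}-1,\qquad J(\tau)=-\frac1{2\pi^2\tau^2}+O(\tau^{-4}). \tag{3}$$

This expansion may be differentiated.

Let $P$ be the law of standard $\mathbb R^d$-valued white noise $\xi$, and $E$ its expectation. We normal order with respect to $P$. Comparing Gaussian weights mode by mode gives $Z=\mathcal N^d\,\Xi$, where

$$\Xi=E\,e^{-H},\qquad H=U[0,\beta]+\frac12\int_0^\beta\! d\tau\!\int_{\mathbb R}\! d\tau'\,J(\tau-\tau')\,\xi(\tau)\cdot\xi(\tau'), \tag{4}$$

with $\xi$ extended periodically, and

$$\mathcal N=\sqrt{\frac{2\pi}\beta}\,\prod_{n\ge1}\big(1+\hat J(2\pi n/\beta)\big)=2\pi\,e^{c_0\beta}\,(1+o(1)). \tag{5}$$

To obtain the last equality, write $1+\hat J=|\omega|(1+\omega^2)^{-1/2}e^{L(\omega)}$. The function $L$ is smooth and even, is $O(\omega^{-2})$ together with its derivatives, and has $L(0)=-\log2\pi$. The first factor contributes $(\beta/2\sinh\frac\beta2)^{1/2}$ to the product. Poisson summation gives $\sum_{n\ge1}L(2\pi n/\beta)=\frac\beta{4\pi}\int L+\frac12\log2\pi+o(1)$, and (5) follows.

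The determinant therefore supplies the tension of one brane. The problem is to find the prefactor of the interacting partition function $\Xi$.

We define vacua by the Gibbs variational principle. Let $Y=\varphi*X$, which is a continuous local average of $X$. The quadratic term in (4) equals $\frac12\iint K\,Y\cdot Y$, where $\hat K=\hat J/|\hat\varphi|^4$ and $K$ is integrable. For a translation invariant law $\mu$ of $\xi$ on the line, let $s(\mu)$ be its relative entropy per unit length with respect to $P$. Its free energy is

$$F(\mu)=s(\mu)+\mu(U[0,1])+\frac12\int d\tau\,K(\tau)\,\mu\big(Y(0)\cdot Y(\tau)\big), \tag{6}$$

with $F=+\infty$ if $s=\infty$. A *vacuum* is an ergodic minimizer of $F$, and its *position* is $a=\mu(Y(0))$, the mean of $X$.

To say that a path stays near $a$, divide the boundary into $N$ equal blocks of length $\ell\ge2$. For the block starting at $\tau_0$, put

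$$z_a=\frac1\ell\sup_{0\le t\le\ell}\Big|\int_{\tau_0}^{\tau_0+t}(\xi-a)\,d\tau\Big|. \tag{7}$$

A bar denotes the average over blocks. Let $Z_a(\beta;\ell,\eta)$ be the part of (1) that comes from paths with $\overline{z_a^2}\le\eta$. If $\beta/\ell$ is not an integer we use $\lfloor\beta/\ell\rfloor$ equal blocks. This causes no difficulty, since all thresholds on $N$ below are locally uniform in the block length.

We will prove the following statements.

*(i) The limit $\epsilon=-\lim\beta^{-1}\log Z$ exists. The set of vacua is finite and nonempty, and the positions of two different vacua are at least $2\pi$ apart.*

*(ii) Each vacuum carries the tension of exactly one brane. If its position is $a$, then*

$$\lim_{\eta\to0}\,\limsup_{\ell\to\infty}\,\limsup_{\beta\to\infty}\big|e^{\epsilon\beta}Z_a(\beta;\ell,\eta)-(2\pi)^d\big|=0. \tag{8}$$

*(iii) If there is only one vacuum, then*

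$$\lim_{\beta\to\infty}e^{\epsilon\beta}Z(\beta)=(2\pi)^d, \tag{9}$$

*and the field in the interior of the disk converges to the free field with Dirichlet condition $X=a$. For any $T$, the profile $T+h\cdot X$ has only one vacuum for almost every $h\in\mathbb R^d$.*

**The free energy**

We begin with the extensive part of $\log\Xi$. The arguments here are standard, but the interaction is unbounded, so we give them.

Let $S(\nu)$ be the relative entropy of a probability measure $\nu$ with respect to $P$. It is superadditive over disjoint sets of times. For a function $\Phi$ and an event $\mathcal E$ it obeys

$$\nu(\Phi)\le S(\nu)+\log Ee^{\Phi},\qquad \nu(\mathcal E)\log\frac1{P(\mathcal E)}\le S(\nu)+\log2 . \tag{10}$$

By the second inequality, any fixed random variable is tight under a family of laws of bounded entropy. We also use the fact that $s(\mu)$ is the average of $s$ over the ergodic components of $\mu$ [19]. The same then holds for $F$.

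The short distance problem is handled by Nelson's estimate [20]. Suppose that $\Phi$ and $\Phi_\Lambda$ are Wiener polynomials of bounded degree, with $\Phi_\Lambda\le C(\log\Lambda)^m$ and $\|\Phi-\Phi_\Lambda\|_2\le C\Lambda^{-c}$ as $\Lambda\to\infty$. Then $e^\Phi$ has moments of all orders.

For $X$ smoothed on the scale $1/\Lambda$ one has $:\!T(X_\Lambda)\!:\ \ge c|X_\Lambda|^4-C(\log\Lambda)^m$. Jensen's inequality gives $\int_0^b|\varphi*X_\Lambda|^4\le\int_{-1}^b|X_\Lambda|^4$. Nelson's estimate thus applies to $-U[0,1]$. It also applies, uniformly for $1\le b\le2$, to $-U[-b,b]+c\int_0^b|Y|^4$. We sum translates of the latter around the circle, split them into a bounded number of independent families, and use Hölder's inequality. The result is

$$E\exp\Big(-2U[0,\beta]+c\int_0^\beta|Y|^4\Big)\le e^{C\beta}.$$

The quadratic term in $H$ is bounded by $C\int|Y|^2$. With (10), and new constants, we find for every $\nu$

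$$Ee^{-2H}\le e^{C\beta},\qquad S(\nu)+\nu(H)\ge\frac12S(\nu)+c\,\nu\Big(\int_0^\beta|Y|^4\Big)-C\beta . \tag{11}$$

We next need a lower bound. Let $\mu$ be ergodic with $F(\mu)<\infty$, and let $G\ge0$ be a function of one block with $\mu(G)<\rho/2$. Then

$$E\big[e^{-H};\ \overline G\le\rho\big]\ge e^{-\beta F(\mu)-o(\beta)}. \tag{12}$$

To see this, sample $\xi$ on $[0,\beta]$ from $\mu$ and close the interval into a circle. The entropy is at most $\beta s(\mu)$. A fixed neighborhood of the seam has bounded entropy, by superadditivity applied to its disjoint translates, so the terms created at the seam are tight.

By the ergodic theorem, two things then hold with probability tending to one. The energy is $H=\beta(F(\mu)-s(\mu))+o(\beta)$, and the average of $G$ over all positions of a block is less than $\rho/2$. By (10), this rotation invariant event has $P$-probability at least $e^{-\beta s(\mu)-o(\beta)}$. On it, at least half of the placements of the grid of blocks give $\overline G\le\rho$. This proves (12).

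For the opposite bound, let $f=\liminf(-\beta^{-1}\log\Xi)$ and $\nu_\beta=e^{-H}P/\Xi$. We have $S(\nu_\beta)+\nu_\beta(H)=-\log\Xi\le EH=O(\beta)$. By (11) and rotation invariance, $\nu_\beta(|Y(0)|^4)$ is bounded, as is the entropy on each fixed interval. Along a subsequence realizing $f$, the densities on each interval therefore converge weakly in $L^1$ to those of an invariant law $\mu$.

The entropy is lower semicontinuous in this limit. So is the mean of $U[0,1]$, whose negative part has all exponential moments under $P$ and is thus uniformly integrable. The quadratic term converges, because fourth moments are bounded. Hence $F(\mu)\le f$.

Applying (12) with $G=0$ to ergodic laws now shows that $-\beta^{-1}\log\Xi\to f=\min F$. It also shows that every limit point of $\nu_\beta$ is a mixture of vacua. In particular vacua exist, and $\epsilon=f-dc_0$.

Finally, for a vacuum $\mu$ at $a$,

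$$\lim_{\ell\to\infty}\mu(z_a^2)=0,\qquad\text{and if }\mu\text{ is the only vacuum,}\quad\lim_{\ell\to\infty}\limsup_{\beta\to\infty}\nu_\beta(z_a^2)=0 . \tag{13}$$

If $\xi$ is replaced by $Y$ in (7), the first statement is the ergodic theorem, and the second follows from it by the convergence just established. The replacement changes $z_a$ by at most $C/\ell$ times the largest oscillation of $\int\xi$ on $O(\ell)$ unit intervals. Each oscillation has bounded mean square by (10), so the mean square of the change is $O(1/\ell)$.

**Sewing**

Fix $a$, write $z=z_a$, and let $w_k$ be the noise in the $k$th block. Replacing $\xi$ by $\xi-a$ in the quadratic term of (4) changes it by a sum of one-block terms. Therefore

$$H=\sum_{k\bmod N}\Big[V_0(w_k)+\sum_{r\ge1}V_r(w_k,w_{k+r})\Big], \tag{14}$$

with functions $V_r$ that do not depend on $N$. The tachyon appears only in $V_0$ and $V_1$.

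For $r\ge2$, integration by parts in each block bounds $|V_r(w,w')|$ by $\ell^2z(w)z(w')(\sup|J|+2\ell\sup|J'|+\ell^2\sup|J''|)$. The suprema are over arguments at least $(r-1)\ell$. By (3),

$$|V_r(w,w')|\le\Big(\frac1{2\pi^2}+\frac Cr\Big)\frac{z(w)\,z(w')}{r^2},\qquad r\ge2. \tag{15}$$

From now on, constants called $C$ are independent of $\ell$, $\eta$ and $N$.

We call the junction between neighboring blocks a *link*. The term $(k,r)$ in (14) is an *arc* of length $r$, which covers the $r$ links between $k$ and $k+r$. Given numbers $y_k\ge0$ on the ring, call a link *$\vartheta$-regular* if the average of $y$ is at most $\vartheta$ on every string of consecutive blocks that starts at the link, in either direction. By the maximal ergodic inequality, the fraction of links that are not regular is at most $2\overline y/\vartheta$.

Suppose that these averages are bounded by $\vartheta$ on one side of a link and by $\vartheta'$ on the other. The arcs over the link with $R\le r<2R$ then have $\sum y_ky_{k+r}/r^2\le4\vartheta\vartheta'$. Summing over dyadic scales gives the first of the following bounds, and the Schwarz inequality gives the second:

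$$\sum_{\substack{\text{arcs over the link}\\ D\le r<R}}\frac{y_ky_{k+r}}{r^2}\le C\vartheta\vartheta'\Big(1+\log\frac RD\Big),\qquad\sum_{k}\sum_{r\ge R}\frac{y_ky_{k+r}}{r^2}\le\frac{2N}R\,\overline{y^2}. \tag{16}$$

Let $M_N=e^{f\beta}e^{-H}P$ be the weight on a ring of $N$ blocks. Its total mass is $e^{o(N)}$. The basic estimate is the following.

*There is a constant $C_0$, independent of $\ell$, with this property. Let $\delta=C_0\eta\le\frac1{10}$ and let $N$ be large enough, depending on $a$, $\ell$ and $\eta$. Let $0\le\psi\le1$ be any symmetric function of $2N$ blocks which vanishes when $\overline{z^2}>\eta$. Then*

$$\begin{aligned}M_{2N}(\psi)&\le(1+\delta)\,(M_N\times M_N)(\psi)+e^{-N},\\ (M_N\times M_N)(\psi)&\le(1+\delta)\,M_{2N}(\psi)+e^{-N}.\end{aligned} \tag{17}$$

To prove it, place two independent blocks $w_k^\pm$ over each site of a ring of length $N$. At each link, join them straight or crossed according to a sign $\sigma_k$. If $\prod\sigma_k=1$ the result is two rings of length $N$, and otherwise it is one ring of length $2N$. Let $H(\sigma)$ be the corresponding energy. Since the blocks are identically distributed and $\psi$ is symmetric, $e^{2f\beta}E[\psi e^{-H(\sigma)}]$ equals $(M_N\times M_N)(\psi)$ for every even $\sigma$, and $M_{2N}(\psi)$ for every odd $\sigma$. It is thus enough to compare the sums of $e^{-H(\sigma)}$ over even and odd $\sigma$, with the blocks held fixed.

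We first discard an exceptional set. Let $b_k$ be the sum of $|V_1|$ over the four pairs of blocks that can meet at link $k$, and let $p_A=P(b_k>A)$. If $b_k>A$ at more than $N/4$ links, then this happens at no fewer than $N/12$ mutually nonadjacent links. That has probability at most $2^Np_A^{N/12}$. By the Schwarz inequality and (11), its contribution to either amplitude is less than $e^{-N}$ once $A$ is large enough, depending on $a$ and $\ell$.

Now fix blocks outside this set with $\overline{z^2}\le\eta$. Put $y_k=z(w_k^+)+z(w_k^-)$, so that $\overline{y^2}\le4\eta$. Call a link *good* if $b_k\le A$ and the link is regular with $\vartheta=16\sqrt\eta$. At least half the links are good.

The two terms of $H(\sigma)$ lying over an arc $(k,r)$ depend on the signs only through $\sigma_k\cdots\sigma_{k+r-1}$. Let $\lambda_{k,r}$ be the absolute difference between the two possible values of their sum. Then $\lambda_{k,1}\le b_k$, and $\lambda_{k,r}\le Cy_ky_{k+r}/r^2$ for $r\ge2$. Up to a factor independent of $\sigma$, the Boltzmann weight of the arc is

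$$e^{-\lambda_{k,r}}+(1-e^{-\lambda_{k,r}})\,\mathbf 1[\sigma_k\cdots\sigma_{k+r-1}\text{ has the favored value}].$$

Expand the product over arcs, and call an arc *open* if its second term is chosen. This defines a joint probability law for the signs and the open arcs.

If some link is covered by no open arc, reversing its sign preserves the weight and changes the parity of $\sigma$. Hence $|\langle\prod\sigma_k\rangle|$ is at most the probability that the open arcs cover every link. Given $\sigma$, the arcs are open independently, with probabilities at most $1-e^{-\lambda_{k,r}}$. We may therefore bound the covering probability by its value $p$ for independent arcs with exactly these probabilities.

In the independent model, consider

$$\mathcal X=\sum_{u\ \rm good}\frac{\mathbf 1[u\text{ is uncovered}]}{\operatorname{Prob}(u\text{ is uncovered})}.$$

Its mean is at least $N/2$. Its variance is $\sum_{u,v}(e^{\Gamma(u,v)}-1)$, where $\Gamma(u,v)$ is the sum of $\lambda$ over the arcs covering both $u$ and $v$. If the two links are a distance $D\ge1$ apart, all such arcs have $r>D$. So (16) gives, with $\kappa=C\eta$,

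$$\Gamma(u,v)\le\kappa\Big(1+\log\frac ND\Big),\qquad\Gamma(u,u)\le A+\kappa(1+\log N).$$

Covering the ring forces $\mathcal X=0$. For $\kappa\le\frac12$, Chebyshev's inequality then yields

$$p\le\frac{4e^A(eN)^\kappa}N+8\int_0^1\Big[\Big(\frac ex\Big)^\kappa-1\Big]dx\le C\eta \tag{18}$$

for large $N$. The even and odd sums differ by a factor of at most $(1+p)/(1-p)$, which is below $1+\delta$ for suitable $C_0$. Integrating over the blocks proves (17).

**The tension**

If a positive quantity is squared whenever the length is doubled, and neither grows nor decays exponentially, it must equal one. We now apply this remark to (17), keeping track of the errors.

Let $x_N=M_N(\overline{z^2}\le\eta)$. The second line of (17) gives $x_N^2\le(1+\delta)x_{2N}+e^{-N}$. If $N$ is large and $x_N\ge1$, it follows that $x_{2N}\ge x_N^2/(1+2\delta)$. Were $x_N$ larger than $1+2\delta$, repeated doubling would make it grow exponentially with the length. This is impossible, since the total mass is $e^{o(N)}$. Thus for large $N$

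$$M_N\big(\overline{z_a^2}\le\eta\big)\le1+2\delta . \tag{19}$$

For the lower bound, let $\mu$ be a vacuum at $a$. Let $G\ge z_a^2$ be a function of one block with $\mu(G)\to0$ as $\ell\to\infty$. By (13), $G=z_a^2$ is an example. We claim that for large $\ell$, and then large $N$,

$$M_N\big(\overline G\le\eta\big)\ge1-4\delta . \tag{20}$$

Define $t$ by $3e^{-t\eta}=\delta^2$, and put $\rho=\min(\eta,\delta/t)$. Neither depends on $\ell$, so we can take $\ell$ large enough that $\mu(G)<\rho/2$. For $n=2^jN$ set

$$q_j=(1+\delta)\,M_n\Big(e^{-(t/N)\sum_kG(w_k)};\ \overline G\le\eta\Big).$$

Split $q_{j+1}$ into two parts. To the part with $\overline G\le\eta/2$ we apply the first line of (17); each of the two resulting rings then has $\overline G\le\eta$. In the other part the exponential is at most $e^{-t\eta2^j}$, and the mass is bounded by (19). For $N\ge t\eta$ this gives

$$q_{j+1}\le q_j^2+3e^{-t\eta2^j}\le q_j^2+\delta^{2^{j+1}}.$$

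The numbers $Q_j=q_j+2\delta^{2^j}$ therefore satisfy $Q_{j+1}\le Q_j^2$, so $Q_j\le Q_0^{2^j}$. On the other hand, restricting to $\overline G\le\rho$ and using (12) gives $q_j\ge\exp[-2^j(\delta+o(1))]$ as $j\to\infty$. Hence $Q_0\ge e^{-\delta}$ and $q_0\ge1-3\delta$, which implies (20).

Equations (5), (19) and (20) prove statement (ii).

If there is only one vacuum, (13) and Markov's inequality show that the paths with $\overline{z_a^2}>\eta$ make up a vanishing fraction of $Z$ as $\beta\to\infty$ and then $\ell\to\infty$. This turns (8) into (9). Moreover, for any smooth periodic function $\gamma$, integration by parts in each block gives

$$\Big|\frac1\beta\int_0^\beta d\tau\,\gamma(\tau/\beta)\,(X(\tau)-a)\Big|\le C_\gamma\,\overline{z_a}. \tag{21}$$

The constant is controlled by the $C^1$ norm of $\gamma$. So on the rescaled disk the boundary value of $X$ tends to $a$ in probability, as a distribution. The field in the interior is the harmonic extension of the boundary value plus an independent Dirichlet free field. It therefore converges as stated in (iii).

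**The spacing of the branes**

Two different vacua $\mu,\mu'$ cannot have the same position $a$. If they did, we could choose a bounded local observable $O$ with $\mu(O)=0$ and $\mu'(O)=1$. Let $O_\ell$ be the average of its translates inside one block. By the ergodic theorem, (20) applies both to $G=z_a^2+O_\ell^2$ and to $G'=z_a^2+(O_\ell-1)^2$. Since $G+G'\ge\frac12$, the two events are disjoint for $\eta<\frac14$. Both are contained in the event of (19). Thus $2(1-4\delta)\le1+2\delta$, which fails for small $\delta$.

Suppose now that there are vacua at $a$ and $a'$, with $\Delta=|a-a'|>0$. We will insert a droplet of the second into the first. If $\Delta<2\pi$, the droplets will have so much weight that they violate (19).

Fix $\eta_0=1/(10C_0)$, and fix $0<\theta<\frac14$ with $8\theta\Delta^2\le\eta_0$. Take $\eta\le\eta_0/4$ so small that $\vartheta=16\sqrt\eta<\theta\Delta/2$. Then take $\ell$ so large that (20) holds for both vacua.

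For $\theta N\le n\le2\theta N$, consider a ring of $N-n$ blocks with $\overline{z_a^2}\le\eta$, and a ring of $n$ blocks with $\overline{z_{a'}^2}\le\eta$. Cut each at a marked link, and join the two strings into one ring of $N$ blocks. On every block

$$z_a\le z_{a'}+\Delta,\qquad z_a+z_{a'}\ge\Delta . \tag{22}$$

By the first inequality, the new ring has $\overline{z_a^2}\le\eta+4\theta(\eta+\Delta^2)\le\eta_0$.

We impose two further conditions. First, the marked links must be $\vartheta$-regular, for $z_a$ and $z_{a'}$ respectively. In the normalized restricted weights, each fails with probability at most $\frac18$, by rotation invariance. Second, the two old and two new terms $V_1$ at the cuts must be at most $A$ in absolute value. By (11) and (20), the normalized weights have entropy $O(N)$, so the four blocks next to the cuts have bounded entropy. The second condition then fails with probability at most $\frac14$ for some $A$ independent of $N$ and $n$. The pairs of rings that remain have weight at least $\frac12(1-4\delta)^2\ge\frac18$.

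We estimate the change in energy from (14), with all terms centered at $a$. Arcs with $r\ge\theta N$ contribute $O(1)$ on each of the three rings, by (16). Shorter arcs change only if they cover a cut. For the old link of the first ring and for the two new links, (15) and (16) bound their contribution by $C\vartheta(\Delta+\vartheta)\log N+O(1)$.

For the old link of the second ring, insert $z_a\le\Delta+z_{a'}$ in (15). The terms containing $z_{a'}$ obey the same bound as before. There are $r$ arcs of length $r$ over the link, so the terms proportional to $\Delta^2$ give $(\Delta^2/2\pi^2)\log N+O(1)$. Altogether

$$H_{\rm new}-H_{\rm old}\le\Big(\frac{\Delta^2}{2\pi^2}+C\vartheta(\Delta+\vartheta)\Big)\log N+O(1). \tag{23}$$

The droplet has $N$ possible locations and at least $\theta N-1$ possible lengths. Different choices give disjoint sets of configurations. Indeed, suppose that one configuration arises with droplets $I$ and $\tilde I$, where $I\not\subset\tilde I$.

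If $I$ and $\tilde I$ are disjoint, (22) shows that the sum of $z_a$ over $I$ is at least $(\Delta-\vartheta)\theta N$. This exceeds $\vartheta N$, which bounds the sum over the whole complement of $\tilde I$. If they overlap, some component of $I\setminus\tilde I$ runs from an end of $I$ to an end of $\tilde I$. By regularity, the averages of both $z_{a'}$ and $z_a$ on this component are at most $\vartheta$. This again contradicts (22).

We may therefore add the weights. Comparing with (19) at $\eta_0$ gives

$$2\ \ge\ M_N\big(\overline{z_a^2}\le\eta_0\big)\ \ge\ c\,N^{\,2-\Delta^2/2\pi^2-C\vartheta(\Delta+\vartheta)}, \tag{24}$$

with $c>0$ independent of $N$. Letting $N\to\infty$ and then $\eta\to0$, we find $\Delta\ge2\pi$.

The positions of the vacua also lie in a bounded set. By (11) and (20), the mean of $\beta^{-1}\int|Y|^4$ in the restricted weight is bounded independently of $a$, while $\beta^{-1}\int Y$ is within $\sqrt\eta$ of $a$. There are thus finitely many vacua, which completes (i).

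For the last assertion of (iii), note that the minimal free energy of $T+h\cdot X$ is a minimum of affine functions of $h$, by (6). It is concave, and so differentiable almost everywhere. At such a point the position of every vacuum equals the gradient. By (i) there is then only one vacuum.

**Multicritical profiles**

The proposal of [2] is that a suitably tuned potential $X^{2m}+\cdots$ in one direction flows to $m$ branes at the same point. This would mean that $e^{\epsilon\beta}Z\to2\pi m$, while the boundary value of $X$ converges to that point.

For $m\ge2$ this cannot happen, whatever the lower coefficients. If there is one vacuum, the limit is $2\pi$ by (9). If there are several, (8) and (21) show that the boundary value has nonvanishing probability of lying near each of two points at least $2\pi$ apart. The same reasoning applies in any number of directions.

Following [2], the profiles

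$$T=\sum_{j=1}^m a_j|X|^{2j},\qquad a_m>0, \tag{25}$$

were suggested in [5] as a description of several solitons. For $d\ge2$ and $m\ge2$ we can give their endpoint for all values of the coefficients. The positions of the vacua form a finite set which is invariant under rotations, so the only position is the origin. By (i) and (iii), every profile (25) flows to exactly one D$(25-d)$-brane at $X=0$. This remains true when the minima of $T$ form an arbitrarily large and deep sphere.

**Discussion**

The distance $2\pi$ has a simple spacetime meaning. The lightest string between two branes a distance $\Delta$ apart has dimension $(\Delta/2\pi)^2$, and is tachyonic when $\Delta<2\pi$. So the strings between the branes that survive the flow are never tachyonic. Heuristically, the coupling of such a string is the amplitude for the endpoint to tunnel between two wells. For a real profile on a single brane this amplitude is positive and cannot be tuned away. In a symmetric double well this is the familiar dissipative localization transition [21]. The cosine flows of [2,3] give arrays with any spacing greater than $2\pi$, which suggests that the constant is sharp, although periodic profiles lie outside our hypotheses.

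When several vacua coexist, we have computed the weight of each, so that $\liminf e^{\epsilon\beta}Z\ge n(2\pi)^d$ for $n$ vacua. We have not shown that the paths which stay near none of them are negligible. We expect that they are, and that the limit is exactly $n(2\pi)^d$ for these exceptional profiles as well.

It would also be interesting to treat the fermionic string. There the tachyon couples to a worldsheet fermion, which generates a second long-range interaction along the boundary. Extending (17) would require an analog of (15) for that interaction.
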